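# A short proof of the Caponio–Corona theorem on indefinite Lagrangians with an affine Noether charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caponio and Corona proved that, under a boundedness hypothesis, the action of an indefinite Lagrangian with an affine Noether charge attains its minimum among curves of constant charge, and that the minimizer is an unconstrained critical point. We prove this using only the direct method and one identity: sliding a curve along the symmetry until its charge is constant raises the action by half the weighted variance of the charge. The proof needs no manifold structure on the constraint set, no Palais–Smale condition and no abstract critical point theorem. The same identity gives their multiplicity theorem with one hypothesis removed.

## 1. Statements and previous work

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold of finite dimension. Fix $p,q\in M$, and let $\Omega$ be the complete Hilbert manifold of $H^1$ curves $z:[0,1]\to M$ from $p$ to $q$. Integrals without limits are over $[0,1]$. The *energy* of $z$ is $\int|\dot z|^2$.

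Call $F\in C^1(TM)$ *tame* if, in local coordinates and locally uniformly in $x$,
$$|F|+|\partial_xF|\le C(1+|v|^2),\qquad |\partial_vF|\le C(1+|v|).\tag{1}$$
The bound on $|F|$ follows from the one on $\partial_vF$. Tameness does not depend on the coordinates. It holds for every polynomial of degree at most two in $v$ with $C^1$ coefficients.

We consider $L\in C^1(TM)$ under Assumptions 1–3 of [CC], which are the following.

**(H1)** There is a $C^1$ vector field $K$ whose local flow $\psi_r$ preserves $L$, that is, $L(\psi_r x,D\psi_r v)=L(x,v)$. Its Noether charge has the form
$$N(x,v):=\partial_vL(x,v)[K]=Q(v)+d(x),$$
where $Q$ is a $C^1$ one-form, $d$ is a $C^1$ function, and $\Lambda:=-Q(K)>0$.

**(H2)** The function $L^+:=L+Q^2/\Lambda$ is tame, and for some continuous $\lambda:M\to(0,\infty)$,
$$\big(\partial_vL^+(x,v)-\partial_vL^+(x,w)\big)[v-w]\ge\lambda(x)|v-w|^2.\tag{2}$$

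**(H3)** The functions $\lambda$ and $\Lambda$ are bounded below by positive constants, $L(x,0)$ is bounded below, and $|\partial_vL(x,0)|$ and $|d|$ are bounded.

In [CC], $L^+$ is called $L_c$, and $d$ is also assumed to be invariant under the flow. We do not need to assume this. Note that $L=L^+-Q^2/\Lambda$ is tame.

For $z\in\Omega$ write $N_z=N(z,\dot z)$ and $\Lambda_z=\Lambda\circ z$, and put
$$\mathcal A(z)=\int L(z,\dot z),\qquad \mathcal N=\{z\in\Omega: N_z\text{ is constant a.e.}\},\qquad \mathcal N^c=\{z\in\mathcal N:\mathcal A(z)\le c\}.$$
For $z\in\mathcal N$, the constant $N_z$ is the *charge* of $z$. The set $\mathcal N$ is *$c$-bounded* if $\mathcal N^c$ is nonempty and the charge is bounded on it.

The main theorem is the following.

**Theorem 1** ([CC, Theorem 5.7]). *Assume (H1)–(H3), and let $\mathcal N$ be $c$-bounded for some $c\in\mathbb R$. Then $\mathcal A|_{\mathcal N}$ attains its minimum, and every minimizer is a critical point of $\mathcal A$ on $\Omega$.*

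We also prove the accompanying multiplicity theorem.

**Theorem 2.** *Assume (H1)–(H3). Suppose that $M$ is not contractible and that the charge is bounded on each $\mathcal N^c$. Then $\mathcal A$ has critical points $z_n\in\Omega$ with $\mathcal A(z_n)\to+\infty$.*

This is [CC, Theorem 6.3] without the hypothesis that $K$ is complete, which turns out to follow from (H1)–(H3).

### Previous work

For static and stationary Lorentzian metrics on a product $S\times\mathbb R$, Benci, Fortunato and Giannoni [BFG] and Giannoni and Masiello [GM] eliminated the time coordinate to obtain a functional on curves in $S$. Giannoni and Piccione [GP] removed the need for a splitting by working on $\mathcal N$. Caponio and Corona [CC] extended that method to the present setting.

To my knowledge, the proof in [CC] is the only existing proof of Theorem 1 in this generality. It has four stages.

1. The implicit function theorem shows that $\mathcal N$ is a $C^1$ submanifold (Proposition 4.3).
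2. A decomposition of $T_z\Omega$ shows that constrained critical points are unconstrained ones (Proposition 4.2, Lemma 4.4, Theorem 4.7).
3. The functional $\mathcal A|_{\mathcal N}$ is bounded below and satisfies the Palais–Smale condition (Proposition 5.2, Lemma 5.3, Theorem 5.6).
4. Critical point theory on $C^1$ manifolds ([Sz] or [CDM]) gives a minimizer.

The sequel [CCGP] builds on the same framework. The recent paper [BC] also obtains its minimizers, in the split Lorentzian case, from the Palais–Smale condition.

### What is new

Of these four stages we keep only the elementary energy bound in the third. The rest is replaced by lower semicontinuity and the identity
$$\mathcal A(z^1)=\mathcal A(z)+\tfrac12P(z).$$
Here $z^1\in\mathcal N$ is obtained by sliding $z$ along $K$, and $P\ge0$ is an explicit $C^1$ functional with zero set $\mathcal N$. A constrained minimizer is therefore an *unconstrained* local minimizer of both $\mathcal A+\frac12P$ and $P$, so it is critical for $\mathcal A$.

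The sliding map is not new. It appears in [GP, Proposition 5.9] and [CC, Lemma 6.5], where it serves to determine the homotopy type of $\mathcal N$. The identity is an intrinsic form of the elimination of time in [BFG, GM], and a related least-squares formula for the split case appears in [BC, Section 2]. Our contribution is to use the identity to avoid all differential calculus on $\mathcal N$.

Sections 2–4 contain the whole proof of Theorem 1, including the textbook facts it uses. Section 5 proves Theorem 2. Section 6 gives a short proof of the variant in which precompactness replaces $c$-boundedness. No result of [CC] is used.

## 2. Three standard facts

We use the usual charts of $\Omega$. Given a continuous curve $z$ from $p$ to $q$, take a smooth curve $\gamma\in\Omega$ uniformly close to it and a smooth frame $(e_i)$ along $\gamma$. The curves of $\Omega$ uniformly near $z$ are then written as
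$$s\mapsto\exp_{\gamma(s)}\sum_i u^i(s)e_i(s),\qquad u\in H^1_0([0,1],\mathbb R^{\dim M})\text{ uniformly small}.$$
The velocity of such a curve is an invertible affine function of $\dot u$. Hence a tame $F$ becomes a function $F(s,u,\dot u)$ satisfying (1) uniformly in $s$. Being affine, convex or strongly convex in the velocity is preserved. We suppress $s$ and write $F_u,F_v$ for the partial derivatives.

Write $z_n\rightharpoonup z$ if $z_n\to z$ uniformly with bounded energy. In a chart this means that $u_n\to u$ uniformly and weakly in $H^1_0$. In particular, $z\in\Omega$.

The following lemma is classical, and part (c) is Tonelli's; see [BGH].

**Lemma 3.** *Let $F$ be tame and put $I_F(z)=\int F(z,\dot z)$.*

*(a) Every sequence in $\Omega$ with bounded energy has a subsequence $z_n\rightharpoonup z$.*

*(b) $I_F$ is $C^1$ on $\Omega$, and in a chart $dI_F(u)h=\int\big(F_u(u,\dot u)h+F_v(u,\dot u)\dot h\big)$.*

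*(c) If $F$ is convex in $v$ and $z_n\rightharpoonup z$, then $I_F(z)\le\liminf I_F(z_n)$.*

*Proof.* (a) The curves start at $p$ and are uniformly $\frac12$-Hölder. Since $g$ is complete, the Arzelà–Ascoli theorem applies.

(b) By (1) we may differentiate under the integral sign. If $u_n\to u$ in $H^1$, every subsequence has a further subsequence along which $\dot u_n$ converges a.e. and is dominated in $L^2$. By (1) and dominated convergence, $F_u(u_n,\dot u_n)\to F_u(u,\dot u)$ in $L^1$ and $F_v(u_n,\dot u_n)\to F_v(u,\dot u)$ in $L^2$. So the derivative is continuous.

(c) By (1) and dominated convergence, $F(u_n,\dot u)\to F(u,\dot u)$ in $L^1$ and $F_v(u_n,\dot u)\to F_v(u,\dot u)$ in $L^2$. Since $\dot u_n\to\dot u$ weakly in $L^2$,
$$\int F_v(u_n,\dot u)(\dot u_n-\dot u)\to0.\tag{3}$$
Now integrate the inequality $F(u_n,\dot u_n)\ge F(u_n,\dot u)+F_v(u_n,\dot u)(\dot u_n-\dot u)$. ∎

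## 3. The sliding identity

For $z\in\Omega$ put $a(z)=\int N_z/\Lambda_z$ and $b(z)=\int1/\Lambda_z$. The mean and the unnormalized variance of $N_z$, with weight $1/\Lambda_z$, are
$$\kappa(z)=\frac{a(z)}{b(z)},\qquad P(z)=\int\frac{(N_z-\kappa(z))^2}{\Lambda_z}=\int\frac{N_z^2}{\Lambda_z}-\frac{a(z)^2}{b(z)}.\tag{4}$$
By Lemma 3(b), $P$ is $C^1$ on $\Omega$. It is nonnegative and vanishes exactly on $\mathcal N$. Hence
$$dP(z)=0\quad\text{for all }z\in\mathcal N.\tag{5}$$

Given $z\in\Omega$, define
$$\phi(s)=\int_0^s\frac{N_z-\kappa(z)}{\Lambda_z},\qquad z^t(s)=\psi_{t\phi(s)}(z(s)).$$
By the choice of $\kappa$ we have $\phi\in H^1_0$, and the Cauchy–Schwarz inequality gives
$$\sup|\phi|\le\sqrt{b(z)P(z)}.\tag{6}$$

**Lemma 4.** *Whenever $z^t$ is defined on all of $[0,1]$, it belongs to $\Omega$ and*
$$N_{z^t}-\kappa(z)=(1-t)\big(N_z-\kappa(z)\big),\qquad \mathcal A(z^t)=\mathcal A(z)+\Big(t-\frac{t^2}2\Big)P(z).$$
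*In particular, $z^1$ lies in $\mathcal N$, has charge $\kappa(z)$, and satisfies $\mathcal A(z^1)=\mathcal A(z)+\frac12P(z)$.*

*Proof.* By (H1), $N(x,v+rK)=N(x,v)-r\Lambda(x)$. Integrating in $r$ gives
$$L(x,v+rK)=L(x,v)+rN(x,v)-\tfrac12r^2\Lambda(x).$$
The flow preserves both $L$ and $K$, so it preserves $N=\partial_vL[K]$.

The flow is $C^1$ and $\phi\in H^1_0$, so $z^t\in\Omega$. The chain rule and the relation $D\psi_rK=K\circ\psi_r$ give
$$\dot z^t=D\psi_{t\phi}\big(\dot z+t\dot\phi\,K(z)\big)\quad\text{a.e.}\tag{7}$$
By the invariance of $N$ and $L$, it follows that
$$N_{z^t}=N_z-t\Lambda_z\dot\phi,\qquad L(z^t,\dot z^t)=L(z,\dot z)+tN_z\dot\phi-\tfrac12t^2\Lambda_z\dot\phi^2.$$
Since $\Lambda_z\dot\phi=N_z-\kappa(z)$, the first claim follows. Since also $\int\dot\phi=0$, we have $\int N_z\dot\phi=\int\Lambda_z\dot\phi^2=P(z)$, which gives the second. ∎

## 4. Proof of Theorem 1

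**Compactness.** By (2),
$$L^+(x,v)\ge L(x,0)+\partial_vL(x,0)[v]+\tfrac12\lambda(x)|v|^2.$$
Also $Q^2\le2N^2+2d^2$. So (H3) provides constants $\alpha>0$ and $C$ such that
$$\alpha|v|^2\le L+2N^2/\Lambda+C\quad\text{on }TM.\tag{8}$$
The charge is bounded on $\mathcal N^c$ and $1/\Lambda$ is bounded, so $\mathcal N^c$ has bounded energy.

Choose $z_n\in\mathcal N^c$ with $\mathcal A(z_n)\to\inf_{\mathcal N}\mathcal A$. After passing to a subsequence, $z_n\rightharpoonup z\in\Omega$, and the charges $k_n$ of the $z_n$ converge to some $k\in\mathbb R$.

**The limit is a minimizer.** Let $F=(N-k)^2/\Lambda$. Both $F$ and $L+F$ are tame and convex in $v$. For $L+F$, convexity holds because it differs from $L^+$ by a function affine in $v$.

We have $I_F(z_n)=(k_n-k)^2b(z_n)\to0$. Lemma 3(c) applied to $F$ gives $I_F(z)=0$, so $z\in\mathcal N$. Applied to $L+F$, it gives
$$\mathcal A(z)=I_{L+F}(z)\le\liminf\big(\mathcal A(z_n)+I_F(z_n)\big)=\inf_{\mathcal N}\mathcal A.$$
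So the infimum is finite and is attained at $z$.

**Every minimizer is critical.** Let $z$ minimize $\mathcal A|_{\mathcal N}$. On a compact neighbourhood of its image, the flow exists for a uniform short time. Since $P(z)=0$ and $b,P$ are continuous, (6) shows that $w^1$ is defined for every $w\in\Omega$ near $z$. By Lemma 4,
$$\mathcal A(w)+\tfrac12P(w)=\mathcal A(w^1)\ge\mathcal A(z)=\mathcal A(z)+\tfrac12P(z).$$
Thus $z$ is a local minimizer of $\mathcal A+\frac12P$ on $\Omega$. By (5), $d\mathcal A(z)=-\frac12dP(z)=0$. ∎

## 5. Proof of Theorem 2

We use the same two general results as [CC]. Here $\operatorname{cat}$ denotes the Lusternik–Schnirelmann category.

- **[FH, Proposition 3.2].** If the connected manifold $M$ is not contractible, then its based loop space, and hence $\Omega$, has infinite category.
- **[CDM, Theorem 3.6].** Let $X$ be a complete Riemannian Hilbert manifold with $\operatorname{cat}X=\infty$. Let $G\in C^1(X)$ be bounded below. Suppose $G$ satisfies the Palais–Smale condition: every sequence along which $G$ is bounded and $\|dG\|\to0$ has a convergent subsequence. Then $G$ has a sequence of critical values tending to $+\infty$.

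We apply them on the whole of $\Omega$ to
$$G=\mathcal A+P.$$
In the language of constrained optimization, $G$ is an exact penalty function.

**Step 1: $K$ is complete.** The function $\Lambda(x)=N(x,0)-N(x,K)$ is invariant under the flow, because $N$ and $K$ are. Moreover $\partial_vL^+(x,v)[K]=d(x)-Q(v)$. Taking $v=K$ and $w=0$ in (2) therefore gives
$$\lambda|K|^2\le\Lambda.$$
Since $\inf\lambda>0$, each orbit of $K$ has bounded speed. As $g$ is complete, so is $K$.

Consequently $z^t$ is always defined and $\mathcal N\neq\emptyset$. By Theorem 1, $m=\min_{\mathcal N}\mathcal A$ exists.

**Step 2: $G$ is bounded below and its sublevels have bounded energy.** By Lemma 4,
$$G(z)=\mathcal A(z^1)+\tfrac12P(z)\ge m.$$
Suppose $G(z)\le c$. Then $\mathcal A(z)\le c$ and $P(z)\le2(c-m)$. Also $z^1\in\mathcal N^c$, so its charge $\kappa(z)$ is bounded in terms of $c$. Hence $\int N_z^2/\Lambda_z=P(z)+\kappa(z)^2b(z)$ is bounded, and (8) bounds the energy of $z$.

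**Step 3: critical points of $G$ are critical points of $\mathcal A$, with the same value.** Since $\Lambda_{z^t}=\Lambda_z$, Lemma 4 gives $\kappa(z^t)=\kappa(z)$ and $P(z^t)=(1-t)^2P(z)$. Therefore
$$G(z^t)=G(z)-\Big(t-\frac{t^2}2\Big)P(z).\tag{9}$$

In a chart near $z$, the field $K$ becomes a $C^1$ map $\tilde K(s,u)$, and for small $t$,
$$u^t(s)-u(s)=\int_0^t\phi(s)\,\tilde K(s,u^\tau(s))\,d\tau.$$
By (7), the curves $u^\tau$ are bounded in $H^1$ for small $\tau$, and hence so is the integrand. Thus $\|u^t-u\|_{H^1}=O(|t|)$.

If $dG(z)=0$, it follows that $G(z^t)-G(z)=o(t)$, and (9) forces $P(z)=0$. Then $\mathcal A(z)=G(z)$, and $d\mathcal A(z)=0$ by (5).

**Step 4: the Palais–Smale condition.** Let $G(z_n)$ be bounded and $\|dG(z_n)\|\to0$. By Step 2, $\kappa(z_n)$ is bounded, and we may assume $z_n\rightharpoonup z$.

In a chart put $h_n=u_n-u$. These vectors are bounded in $H^1_0$ and tend to zero uniformly. Along a sequence of bounded energy, the chart norm and the Riemannian $H^1$ norm are uniformly equivalent, so $dG(u_n)h_n\to0$.

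For any tame $F$, the sequence $F_u(u_n,\dot u_n)$ is bounded in $L^1$. Lemma 3(b) and (3), whose proof did not use convexity, give
$$dI_F(u_n)h_n=\int\big(F_v(u_n,\dot u_n)-F_v(u_n,\dot u)\big)\dot h_n+o(1).\tag{10}$$
The integral vanishes if $F$ is affine in $v$. Hence $da(u_n)h_n\to0$ and $db(u_n)h_n\to0$.

Put $E=L+N^2/\Lambda$. By (4), $G=I_E-a^2/b$, so
$$dG=dI_E-2\kappa\,da+\kappa^2\,db.$$
It follows that $dI_E(u_n)h_n\to0$. But $E-L^+$ is affine in $v$, so $E$ satisfies (2). For $F=E$, the integral in (10) is therefore at least $\delta\int|\dot h_n|^2$ for a fixed $\delta>0$. Thus $h_n\to0$ in $H^1_0$.

By Steps 2 and 4 and the two quoted results, $G$ has critical values tending to $+\infty$. By Step 3, so does $\mathcal A$. ∎

## 6. Precompact sublevels

Following [GP], call $\mathcal N$ *$c$-precompact* if every sequence in $\mathcal N^c$ has a uniformly convergent subsequence. The next statement is [CC, Theorem 7.6 and Corollary 7.8]. It contains the existence and multiplicity theorems of [GP] for stationary Lorentzian manifolds. The proof in [CC] uses local product decompositions of $L$; a rescaling argument suffices.

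**Proposition 5.** *Assume only (H1) and (H2).*

*(a) If $\mathcal N^c\ne\emptyset$ and $\mathcal N$ is $c$-precompact, then $\mathcal N$ is $c$-bounded and the conclusion of Theorem 1 holds.*

*(b) If $\mathcal N$ is $c$-precompact for every $c$, $K$ is complete and $M$ is not contractible, then the conclusion of Theorem 2 holds.*

*Proof.* (a) The curves of $\mathcal N^c$ lie in one compact set. On that set the bounds (H3), and hence (8), hold by continuity. Therefore
$$\|\dot z\|_{L^2}\le C(1+|\kappa(z)|)\quad\text{for }z\in\mathcal N^c.$$

Suppose that $z_n\in\mathcal N^c$ have charges $k_n$ with $|k_n|\to\infty$. We may assume that $z_n$ converges uniformly. In a chart near the limit, the constraint reads
$$k_n=A(s,u_n)\dot u_n+B(s,u_n)\quad\text{a.e.},$$
with $A$ and $B$ continuous. The sequence $u_n/k_n$ is bounded in $H^1_0$ and tends to zero uniformly, so $\dot u_n/k_n\to0$ weakly in $L^2$. The coefficients $A(s,u_n)$ and $B(s,u_n)$ converge uniformly. Dividing by $k_n$ and integrating gives $1=o(1)$, a contradiction.

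So $\mathcal N$ is $c$-bounded. Section 4 now applies, since it uses (H3) only along curves of $\mathcal N^c$.

(b) Completeness of $K$ gives $\mathcal N\neq\emptyset$. By (a), $m$ exists and the charge is bounded on every $\mathcal N^c$. This replaces Step 1 of Section 5.

If $G(z)\le c$, then $z^1\in\mathcal N^c$ lies in a fixed compact set, so $b(z)=b(z^1)$ is bounded. Also $P(z)\le2(c-m)$. By (6), $\phi$ is bounded, so $z=\psi_{-\phi}(z^1)$ also lies in a compact set depending only on $c$. The bounds (H3) hold on that set, and Steps 2–4 apply unchanged. ∎

## References

Statement numbers for [CC] refer to the arXiv version.

[BC] R. Bartolo and E. Caponio, *Geodesic connectedness of globally hyperbolic spacetimes with a causal Killing vector field*, arXiv:2611.12207 (2026).

[BFG] V. Benci, D. Fortunato and F. Giannoni, *On the existence of multiple geodesics in static space-times*, Ann. Inst. H. Poincaré Anal. Non Linéaire 8 (1991), 79–102.

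[BGH] G. Buttazzo, M. Giaquinta and S. Hildebrandt, *One-Dimensional Variational Problems: An Introduction*, Oxford University Press, 1998.

[CC] E. Caponio and D. Corona, *A variational setting for an indefinite Lagrangian with an affine Noether charge*, Calc. Var. Partial Differential Equations 62 (2023), doi:10.1007/s00526-022-02379-1; arXiv:2206.09650.

[CCGP] E. Caponio, D. Corona, R. Giambò and P. Piccione, *Fixed energy solutions to the Euler–Lagrange equations of an indefinite Lagrangian with affine Noether charge*, Ann. Mat. Pura Appl. (2024), doi:10.1007/s10231-024-01424-4; arXiv:2307.07883.

[CDM] J.-N. Corvellec, M. Degiovanni and M. Marzocchi, *Deformation properties for continuous functionals and critical point theory*, Topol. Methods Nonlinear Anal. 1 (1993), 151–171.

[FH] E. Fadell and S. Husseini, *Category of loop spaces of open subsets in Euclidean space*, Nonlinear Anal. 17 (1991), 1153–1161.

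[GM] F. Giannoni and A. Masiello, *On the existence of geodesics on stationary Lorentz manifolds with convex boundary*, J. Funct. Anal. 101 (1991), 340–369.

[GP] F. Giannoni and P. Piccione, *An intrinsic approach to the geodesical connectedness of stationary Lorentzian manifolds*, Comm. Anal. Geom. 7 (1999), 157–197.

[Sz] A. Szulkin, *Ljusternik–Schnirelmann theory on $C^1$-manifolds*, Ann. Inst. H. Poincaré Anal. Non Linéaire 5 (1988), 119–139.
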